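\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\Inn}{{\mathrm{Inn}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Fusion systems and Sylow's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that each saturated fusion system is realised by a finitely
generated group in which every subgroup satisfies Sylow's conjugacy
theorem. This group can be taken to be residually finite exactly when
the fusion system comes from a finite group.
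\end{abstract}

\section{Introduction}

Fix a prime $p$. All $p$-groups in this paper are finite. A
$p$-subgroup $S$ of a discrete group $G$ is \emph{Sylow} if it contains
a conjugate of each $p$-subgroup of $G$. In that case $G$ is said to
\emph{realise} the fusion system $\calf_S(G)$ formed by the conjugation
maps between subgroups of $S$. Leary and Stancu~\cite{ls} proved that
all fusion systems arise in this way. So Sylow's theorem for the single
group $G$ places no restriction on fusion.

In a finite group, Sylow's theorem also holds in every subgroup.
Applying it inside normalizers of $p$-subgroups leads to Puig's axioms
for a \emph{saturated} fusion system. Some saturated fusion systems are
\emph{exotic}, meaning that no finite group realises
them~\cite{lo,rv}. One might suspect that further axioms are missing,
and that they could be found by applying Sylow's theorem to other
subgroups.

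We show that there are no such axioms. Every saturated fusion system is
realised by a group all of whose subgroups have Sylow $p$-subgroups.
Together with the condition that $p$ does not divide $|\Out_\calf(S)|$,
this characterises saturation. We also show that a saturated fusion
system is exotic if and only if no such group is residually finite.

Earlier general realisation theorems do not give groups of this kind.
The groups of Leary and Stancu, like those of Robinson~\cite{rob}, are
virtually free. Our second theorem shows that when they realise an
exotic system, Sylow's theorem already fails in a subgroup of finite
index. Park~\cite{park} obtains each saturated fusion system from a
finite group, but $S$ need not be Sylow in that group. In the other
direction, Broto, Levi and Oliver~\cite[Theorem~A]{bloreal} show that
locally finite groups cannot realise exotic systems.

Our groups are found inside direct limits of hyperbolic groups, starting
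from the group of~\cite{ls}. The method of adding one long relation at a
time, so as to force a given element into a given subgroup, is due to
Ol'shanskii~\cite{olsh}. Here saturation tells us which relations to
add, and Smith theory shows that they create no new fusion. The results
on hyperbolic groups that we need are collected in an appendix.

\section{Definitions and results}

We write $c_g(x)=x^g=g^{-1}xg$. For $P\leq G$ and $H\leq G$, the group
of automorphisms of $P$ induced by $N_H(P)$ is denoted by $\Aut_H(P)$.
A \emph{fusion system} $\calf$ on a $p$-group $S$ is a category of
injective homomorphisms between the subgroups of $S$. It must contain
the maps induced by conjugation in $S$, and each of its morphisms must
factor as an isomorphism of $\calf$ followed by an inclusion. We put
$\Out_\calf(S)=\Aut_\calf(S)/\Inn(S)$.

Call a group \emph{hereditarily Sylow} if each of its subgroups has a
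Sylow $p$-subgroup. In a group that has a Sylow $p$-subgroup, the Sylow
$p$-subgroups are the $p$-subgroups of largest order.

\begin{theorem}\label{main}
Every saturated fusion system on a $p$-group $S$ is realised by a
finitely generated, hereditarily Sylow group $G$. If $p$ is odd, one may
also arrange that each finite subgroup of $G$ is a $p$-group, so that
every subgroup of $G$ has a Sylow $q$-subgroup for every prime $q$.
\end{theorem}

\begin{theorem}\label{resfin}
Let $G$ be a group that realises a saturated fusion system $\calf$ on
$S$. Suppose that each subgroup of finite index in $G$ has a Sylow
$p$-subgroup, and that some normal subgroup $N$ of finite index meets
$S$ trivially. Then $\calf$ is realised by a subgroup of the finite
group $G/N$.
\end{theorem}

\begin{corollary}\label{charac}
Let $\calf$ be a fusion system on $S$ such that $p$ does not divide
$|\Out_\calf(S)|$.
\begin{enumerate}
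\item[(a)] $\calf$ is saturated if and only if it is realised by a
hereditarily Sylow group.
\item[(b)] $\calf$ is realised by a finite group if and only if it is
realised by a residually finite, hereditarily Sylow group.
\end{enumerate}
In (b), `residually finite' may be replaced by `linear over a field'.
\end{corollary}

\begin{remark}
Theorem~\ref{resfin} uses a theorem of Flores and Foote~\cite{ff}, and
through it the classification of finite simple groups.
Theorem~\ref{main} does not use the classification. We do not claim that
the group in Theorem~\ref{main} is finitely presented. When $p=2$ it may
contain elements of odd order, and we prove nothing about Sylow's
theorem at odd primes in that case.
\end{remark}

\section{Saturated fusion systems}

A subgroup $Q\leq S$ is \emph{fully normalized} if $|N_S(Q)|$ is as
large as possible within the $\calf$-isomorphism class of $Q$. We use
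the form of the saturation axioms given in~\cite{ks}; see
also~\cite[Section~3]{ls}. The fusion system $\calf$ is saturated if and
only if the following hold.
\begin{enumerate}
\item[(I)] The order of $\Out_\calf(S)$ is prime to $p$.
\item[(II)] Each isomorphism $f:P\to Q$ in $\calf$ with $Q$ fully
normalized extends to a morphism $N_f\to N_S(Q)$ in $\calf$, where
$$N_f=\{x\in N_S(P): f\circ c_x\circ f^{-1}\in\Aut_S(Q)\}.$$
\end{enumerate}
If $G$ realises $\calf$ and $Q$ is fully normalized, then $N_S(Q)$ has
largest order among the $p$-subgroups $V$ of $N_G(Q)$, as one sees by
conjugating $VQ$ into $S$.

The next statement is proved by the arguments familiar from finite
groups; compare~\cite[Section~3]{ls} and~\cite[Section~8]{blocpt}.

\begin{proposition}\label{local}
Suppose that $G$ realises $\calf$ and that (I) holds. Then $\calf$ is
saturated if and only if, for each $p$-subgroup $R$ of $G$, every group
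$M$ with $C_G(R)\leq M\leq N_G(R)$ has a Sylow $p$-subgroup.
\end{proposition}

\begin{proof}
Suppose that these Sylow subgroups exist, and let $f=c_g:P\to Q$ be as
in (II). The group $M=C_G(Q)N_S(Q)$ contains $(N_f)^g$ and has $N_S(Q)$
as a Sylow $p$-subgroup. So $(N_f)^{gc}\leq N_S(Q)$ for some
$c\in C_G(Q)$, and $c_{gc}$ extends $f$.

Conversely, let $\calf$ be saturated. After conjugation we may take $R$
to be a fully normalized subgroup of $S$. Then $\Aut_S(R)$ is a Sylow
$p$-subgroup of $\Aut_G(R)$, as in any saturated fusion system. After a
further conjugation by an element of $N_G(R)$, we may assume that
$\Aut_S(R)$ contains a Sylow $p$-subgroup of $\Aut_M(R)$.

Let $A$ be a $p$-subgroup of $M$. Replacing $A$ by an $M$-conjugate, we
have $\Aut_A(R)\leq\Aut_S(R)$. Choose $g$ with $(AR)^g\leq S$, and let
$f:R^g\to R$ be conjugation by $g^{-1}$. Then $A^g\leq N_f$, so $f$
extends to a map $c_h$ that takes $A^g$ into $S$. Now $gh\in C_G(R)$ and
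$A^{gh}\leq S\cap M$. Hence $S\cap M$ is Sylow in $M$.
\end{proof}

A subgroup $P\leq S$ is \emph{centric} if $C_S(P')\leq P'$ for every
$P'$ isomorphic to $P$ in $\calf$. We shall use the following
consequence of the model theorem, applied to the normalizer system
$N_\calf(P)$.

\begin{theorem}[{\cite[Proposition~4.3]{bcglo}}]\label{model}
Let $\calf$ be saturated, let $P$ be centric and fully normalized, and
put $T=N_S(P)$. There is a finite group $L$ with Sylow $p$-subgroup $T$
such that $P$ is normal in $L$, $\Aut_L(P)=\Aut_\calf(P)$ and
$\calf_T(L)\subseteq\calf$.
\end{theorem}

\section{Examples}

\begin{example}
Let $\alpha$ be an automorphism of $S$ whose image in $\Out(S)$ has
order $p$. In $G=S\rtimes_\alpha\mathbb Z$, every finite subgroup lies
in $S$. So $G$ is hereditarily Sylow, and it is residually finite, but
$\calf_S(G)$ does not satisfy (I). Thus the hypothesis of
Corollary~\ref{charac} is needed.
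\end{example}

\begin{example}
Let $S$ have order $p$. There is a surjection from $G=S\times\mathbb Z$
to a cyclic group of order $p^2$ that is injective on $S$. So in
Theorem~\ref{resfin} the image of $S$ need not be Sylow in $G/N$.
\end{example}

\begin{example}
Let $S=\gen{a}\times\gen{b}$ have order four, and let $G=S*\gen{t}$,
with $t$ of infinite order. This group realises $\calf_S(S)$, but its
infinite dihedral subgroup $\gen{a,b^t}$ has no Sylow $2$-subgroup. In a
hereditarily Sylow image of $G$ with the same fusion system, this
subgroup must become dihedral of order $4n$ with $n$ odd. A new
four-group appears, and it must be made conjugate to $S$. This is the
reason that the prime $2$ needs extra work below.
\end{example}

\begin{example}
In each of the three exotic systems of Ruiz and Viruel~\cite{rv}, the
group $S$ has order $7^3$ and all its non-identity elements are fused.
Let $G$ be a hereditarily Sylow group realising one of these systems. A
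normal subgroup of $G$ either contains $S$ or meets it trivially. By
Theorem~\ref{resfin}, every homomorphism from $G$ to a finite group
kills $S$.
\end{example}

\section{Proofs}

We begin with Theorem~\ref{resfin}. A $p$-subgroup $S$ of a finite group
$Q$ is \emph{strongly closed} if, whenever $T\geq S$ is a $p$-subgroup
of $Q$, each element of $T$ that is conjugate to an element of $S$ lies
in $S$. It is enough to check this for one Sylow subgroup $T\geq S$. The
property passes to quotients of $Q$, and to subgroups containing $S$.
We need the following part of the classification of strongly closed
subgroups.

\begin{theorem}[{Foote, Flores--Foote
\cite[Theorems~1.1 and~1.2]{ff}}]\label{closed}
Let $S$ be strongly closed in the finite group $Q$, and suppose that $S$
is not Sylow in its normal closure. Let $O$ be the largest normal
subgroup of $Q$ in which $S\cap O$ is Sylow, and let bars denote images
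in $Q/O$. Then $\bar Q$ has a normal subgroup
$L_1\times\cdots\times L_r$, with $r\geq1$ and each $L_i$ non-abelian
simple, such that each $\bar S\cap L_i$ is non-trivial, abelian, and not
Sylow in $L_i$.
\end{theorem}

\begin{proposition}\label{finite}
Let $S$ be strongly closed in the finite group $Q$, and suppose that
$\calf=\calf_S(Q)$ satisfies (I). Then some subgroup of $Q$
realises~$\calf$.
\end{proposition}

\begin{proof}
We may assume that no proper subgroup of $Q$ containing $S$ induces all
of $\calf$. We first show that $S$ is Sylow in its normal closure.
Suppose not, and use the notation of Theorem~\ref{closed}. Let $T\geq S$
be a Sylow $p$-subgroup of $Q$, and put
$$S_0=S\cap O,\qquad N=N_Q(S_0),\qquad C=C_Q(S_0).$$
The Frattini argument gives $Q=ON$, so $\bar C$ is normal in $\bar Q$.
As $S$ is normal in $T$, condition (I) gives $T=SC_T(S)$. Hence
$\bar T=\bar S(\bar T\cap\bar C)$.

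We claim that each $L_i$ lies in $\bar C$. If not, then $L_i$ commutes
with $\bar C$. Take $l\in\bar T\cap L_i$ and $g\in L_i$ with
$l^g\in\bar T$, and write $l=sc$ with $s\in\bar S$ and
$c\in\bar T\cap\bar C$. Then $s^g=l^gc^{-1}$ lies in $\bar T$, hence in
$\bar S$, and so $l^gl^{-1}=s^gs^{-1}\in\bar S$. Since $L_i$ is perfect,
the focal subgroup theorem shows that the elements $l^gl^{-1}$ generate
$\bar T\cap L_i$. So $\bar S\cap L_i$ is Sylow in $L_i$. This
contradiction proves the claim.

Let $B$ be the inverse image in $S$ of $\prod_i(\bar S\cap L_i)$. This
product is abelian and strongly closed in $\bar Q$, so $B$ is strongly
closed in $Q$ and $[B,B]\leq S_0$. By the claim, $B\leq N_O(S_0)C$. As
$\Inn(S_0)$ is the unique Sylow $p$-subgroup of $\Aut_O(S_0)$, the group
$B$ acts on $S_0$ by inner automorphisms. Thus
$$1\leq Z(S_0)\leq Z_2(S_0)\leq\cdots\leq S_0\leq B$$
is a central series of $B$ whose terms are strongly closed in $N$. A
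subgroup with such a series is normal in the fusion system
\cite[Proposition~I.4.6]{ako}. That is, $\calf_T(N)=\calf_T(N_N(B))$.

Now suppose that $P$ and $P^g$ lie in $S$, and write $g=xy$ with
$x\in O$ and $y\in N$. Then $P^x\leq N$, and both $PS_0$ and $P^xS_0$
are Sylow $p$-subgroups of $OP$. Choose $z\in O$ with
$(P^xS_0)^z=PS_0$. Intersecting with $O$ shows that $z\in N$. In the
factorization $g=(xz)(z^{-1}y)$, the first factor lies in $O$ and
conjugates $P$ into $S$, while the second lies in $N$. It follows that
$ON_N(B)$ induces all of $\calf$. This is a proper subgroup, because
$\bar B$ is not normal in $\bar Q$, and we have a contradiction.

So $S$ is Sylow in its normal closure $M$, and $Q=MN_Q(S)$. Let
$W\leq N_Q(S)$ be minimal subject to mapping onto $\Out_\calf(S)$. The
kernel of this map lies in the Frattini subgroup $\Phi(W)$. Each prime
dividing $|W|$ divides $|W/\Phi(W)|$, so $|W|$ is prime to $p$, and $S$
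is Sylow in $MW$. If $P$ and $P^{mn}$ lie in $S$, with $m\in M$ and
$n\in N_Q(S)$, then $P^m\leq S$, and $n$ acts on $S$ as an element of
$SW$. Hence $\calf_S(MW)=\calf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{resfin}]
Let bars denote images in $Q=G/N$. The group $N$ has no elements of
order $p$, so each $p$-subgroup of $G$ embeds in $Q$. Two $p$-subgroups
$A$ and $B$ with $\bar A=\bar B$ are both Sylow in $AN$, and so they are
conjugate by an element of $N$. In particular, suppose that
$P,P'\leq S$ and that $\bar g$ conjugates $\bar P$ to $\bar P'$. Then
$P^{gn}=P'$ for some $n\in N$. Hence $\calf_{\bar S}(Q)$ is identified
with $\calf$.

By Proposition~\ref{finite}, it remains to show that $\bar S$ is
strongly closed. Let $T\geq\bar S$ be a $p$-subgroup of $Q$, and put
$T_1=N_T(\bar S)$. If $\bar t\in T$ normalizes $T_1$, then $S$ and $S^t$
are Sylow in the inverse image of $T_1$, so they are conjugate there.
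Thus $\bar S^{\bar t}=\bar S$. So $T_1$ is self-normalizing in the
$p$-group $T$, which means that $T_1=T$. An element of $T$ conjugate to
an element of $\bar S$ lifts to a $p$-element of the inverse image of
$T$. As $S$ is Sylow in that group, the element lies in a $T$-conjugate
of $\bar S$, that is, in~$\bar S$.
\end{proof}

For Theorem~\ref{main}, fix a saturated fusion system $\calf$ on $S$. We
need a way to record fusion in groups that may not have a Sylow
subgroup. A \emph{marking} $\mu$ of a group $H$ assigns to each
$p$-subgroup $P$ a non-empty set $\mu(P)$ of injective homomorphisms
$P\to S$, subject to two conditions.
\begin{enumerate}
\item[(M1)] If $\alpha\in\mu(P)$, then
$\mu(P)=\{\phi\circ\alpha:\phi\in\Hom_\calf(\alpha(P),S)\}$.
\item[(M2)] If $h\in H$, $P^h\leq Q$ and $\beta\in\mu(Q)$, then
$\beta\circ c_h|_P\in\mu(P)$.
\end{enumerate}
A marking can be pulled back along any homomorphism that is injective on
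$p$-subgroups. Such a homomorphism between marked groups \emph{preserves
markings} if the marking of its source is this pullback.

If $H$ has a Sylow $p$-subgroup $T\leq S$ with
$\calf_T(H)\subseteq\calf$, then $H$ has a unique marking in which
$\mu(P)$ contains the conjugation maps $P\to T$. We always give $H$ and
its subgroups this marking. Conversely, if $S\leq H$ and $H$ has a
marking with $\mathrm{id}_S\in\mu(S)$, then
$\calf_S(H)\subseteq\calf$. For if $P$ and $P^h$ lie in $S$, then
$\mu(P)$ contains both $c_h$ and the inclusion.

\begin{lemma}\label{glue}
Let $X$ be a finite-dimensional contractible $H$-CW-complex. Suppose
that each point stabilizer $H_x$ has a marking $\mu_x$, and that the
conjugation maps $H_{hx}\to H_x$ preserve markings. Suppose also that,
for each $p$-subgroup $P$, the function $x\mapsto\mu_x(P)$ is constant
along paths in $X^P$. Then $H$ has a marking that restricts to each
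$\mu_x$.
\end{lemma}

\begin{proof}
By Smith theory~\cite[VII.10.5]{brown}, the fixed set $X^P$ is mod-$p$
acyclic. In particular it is non-empty and connected, so we may define
$\mu(P)=\mu_x(P)$ for any $x\in X^P$. Condition (M1) is immediate, and
(M2) follows on choosing $x\in X^Q$.
\end{proof}

\begin{lemma}\label{dihedral}
Let $G$ realise $\calf$, and let $E=A*_RB$ be a subgroup of $G$, where
$A$ and $B$ are $p$-groups in which $R$ is normal. There is a
homomorphism from $E$ to a finite marked group that preserves markings.
\end{lemma}

\begin{proof}
We use Proposition~\ref{local} repeatedly. Let $U$ be a Sylow
$p$-subgroup of $C=C_G(R)$, and put $P=RU$. If $V$ is a $p$-subgroup of
$C_G(P)$, then $UV$ is a $p$-subgroup of $C$, and so $V\leq U$. Hence
every conjugate of $P$ in $S$ is centric. Conjugating all the data, we
may assume that $P$ is a fully normalized subgroup of $S$. Let $T$ and
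$L$ be as in Theorem~\ref{model}. Note that $T$ is Sylow in $N_G(P)$.

Choose a Sylow $p$-subgroup of $AC$ that contains $U$. It meets $C$ in
$U$, so it normalizes $P$, and it contains $A^c$ for some $c\in C$.
Choose $n\in N_G(P)$ with $A^{cn}\leq T$, and choose $l\in L$ inducing
the same automorphism of $P$ as $n$. The homomorphism
$$A\to L,\qquad a\mapsto l\,a^{cn}\,l^{-1},$$
is the identity on $R$. It is a conjugation in $G$ into $T$ followed by
a conjugation in $L$, so it preserves markings. There is a map $B\to L$
with the same properties, and together they define a map $E\to L$. This
preserves markings, because each finite subgroup of $E$ is conjugate in
$E$ to a subgroup of $A$ or of~$B$.
\end{proof}

Call a group $G\geq S$ \emph{admissible} if it is hyperbolic, it
realises $\calf$, and each of its elements of prime order $q\neq p$ has
finite centralizer. In an admissible group, a finite subgroup with
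infinite normalizer is a $p$-group. An \emph{$S$-map} is a homomorphism
that restricts to the identity on $S$.

\begin{proposition}\label{fill}
Let $G$ be admissible, and let $E$ be an almost malnormal quasiconvex
subgroup whose finite subgroups are $p$-groups. Let $N$ be a
torsion-free normal subgroup of $E$ that avoids the finite set $\Omega$
of Theorem~\ref{dehn}. Suppose that
\begin{enumerate}
\item[(i)] $\bar E=E/N$ is either finite, or the direct product of a
$p$-group and a finitely generated free group;
\item[(ii)] $\bar E$ has a marking for which $E\to\bar E$ preserves
markings.
\end{enumerate}
Then there is an $S$-map from $G$ to an admissible group $G'$ that kills
$N$. If $\bar E$ is infinite and each finite subgroup of $G$ is a
$p$-group, then each finite subgroup of $G'$ is a $p$-group.
\end{proposition}

\begin{proof}
Let $K$ be the normal closure of $N$, and put $\bar G=G/K$. By
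Theorem~\ref{dehn}, $\bar G$ is hyperbolic and contains $\bar E$, and
$K$ is a free product of conjugates of $N$ indexed by $\bar G/\bar E$.
In particular $K$ is torsion-free, so $S$ embeds in $\bar G$.

We use a version of the complex of Petrosyan and Sun~\cite{ps}. Let $Y$
be a finite-dimensional contractible $G$-CW-complex with finite
stabilizers. Let $Y'$ be a point if $\bar E$ is finite, and the Cayley
tree of the free direct factor otherwise. Finite subgroups of $\bar E$
act trivially on $Y'$, so there is a cellular $\bar E$-map $Y/N\to Y'$.
Define $X$ to be the double mapping cylinder of
$$Y/K\longleftarrow\bar G\times_{\bar E}(Y/N)\longrightarrow
\bar G\times_{\bar E}Y'.$$
The space on the left is a classifying space for $K$. The components in
the middle are classifying spaces for its free factors, and each maps to
its own contractible component on the right. By van Kampen's theorem and
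the Mayer--Vietoris sequence, $X$ is contractible.

For $y\in Y$, the stabilizer in $\bar G$ of the point $Ky$ is the
isomorphic image of $G_y$. Mark it by means of this isomorphism; by (M2)
the choice of $y$ within its $K$-orbit does not matter. Mark the
stabilizer of $Ny\in Y/N$ in the same way, using $E_y$. Mark the
stabilizers of points of $Y'$ as subgroups of $\bar E$. Extend these
choices equivariantly, and constantly along the open cylinder lines.

Consider a path in $(Y/K)^P$ that starts at $Ky$, and let
$\tilde P\leq G_y$ be the lift of $P$. By uniqueness of path lifting,
$\tilde P$ fixes the whole of the lifted path that starts at $y$. So
$\mu_x(P)$ is constant along the path. The same argument applies to
$Y/N$, and there is nothing to check for $Y'$. The two attaching maps
induce inclusions of stabilizers that preserve markings, the second by
(ii). Lemma~\ref{glue} now gives a marking $\mu$ of $\bar G$. Since $S$
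fixes a point of $Y$, we have $\mathrm{id}_S\in\mu(S)$. Let $T$ be a
Sylow $p$-subgroup of $\bar E$, which exists by (i). Every $p$-subgroup
of $\bar G$ fixes a vertex of $X$, so it is conjugate into $S$ or
into~$T$.

Next let $Q\leq\bar G$ have prime order $q\neq p$. Stabilizers in the
open cylinder are $p$-groups. By Smith theory at $q$, the set $X^Q$ is
non-empty and connected, so it lies either in one translate of $Y'$ or
in $Y/K$. In the first case $N_{\bar G}(Q)$ preserves this translate,
and so lies in a conjugate of $\bar E$. Then $\bar E$ has an element of
order $q$, so it is finite. In the second case $Q$ lifts to a subgroup
$\tilde Q\leq G$ of order $q$. Every such lift fixes a point of $Y$, so
path lifting shows that all such lifts are conjugate under $K$. Hence
$N_{\bar G}(Q)$ is the image of the finite group $N_G(\tilde Q)$. In
both cases $Q$ has finite centralizer.

Finally, choose $\alpha\in\mu(T)$ and, as in~\cite{ls}, form the HNN
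extension
$$G'=\gen{\,\bar G,\ t\mid u^t=\alpha(u)\text{ for all }u\in T\,}.$$
This group is hyperbolic, since $T$ is finite. Each finite subgroup of
$G'$ is conjugate into $\bar G$, so $S$ is Sylow in $G'$. The map
$\alpha:T\to S\leq\bar G$ preserves markings. So Lemma~\ref{glue},
applied to the Bass--Serre tree, extends $\mu$ to $G'$. Therefore
$$\calf=\calf_S(G)\subseteq\calf_S(G')\subseteq\calf.$$
An element of prime order $q\neq p$ fixes exactly one vertex of the
tree. Its centralizer lies in the stabilizer of that vertex, and so is
finite. Thus $G'$ is admissible. The last assertion holds because, by
the previous paragraph, an element of order $q$ in $\bar G$ comes from
one in $G$ or in $\bar E$.
\end{proof}

Say that a pair $(A,B)$ of $p$-subgroups is \emph{good} if
$\gen{A,B^h}$ is a $p$-group for some $h\in\gen{A,B}$. Homomorphisms
take good pairs to good pairs.

\begin{proposition}\label{pair}
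Let $A$ and $B$ be $p$-subgroups of an admissible group $G$. There is an
$S$-map from $G$ to an admissible group $G'$ under which $(A,B)$ becomes
good. If $p$ is odd and each finite subgroup of $G$ is a $p$-group, then
$G'$ may be chosen to have the same property.
\end{proposition}

\begin{proof}
Put $H=\gen{A,B}$. If $H$ is finite, the pair is already good.

Suppose that $H$ is infinite and virtually cyclic. Let $E$ be the
maximal virtually cyclic subgroup containing $H$, and let $R$ be the
largest finite normal subgroup of $E$. Then $R$ is a $p$-group, and
$E/R$ is infinite cyclic or infinite dihedral. As $HR/R$ is infinite and
generated by $p$-elements, we must have $p=2$ and $E=A_1*_RB_1$, where
$R$ has index two in $A_1$ and in $B_1$. Let $\theta:E\to L$ be given by
Lemma~\ref{dihedral}. Its kernel is torsion-free and of finite index, so
it is an infinite cyclic group $\gen{z}$. For large odd $n$, the normal
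subgroup $N=\gen{z^n}$ avoids $\Omega$. The map $E/N\to L$ has kernel of
odd order, so the marking of $L$ pulls back to $E/N$. Now
Proposition~\ref{fill} applies. The image of $H$ in $G'$ is finite, so
the pair has become good.

Suppose lastly that $H$ is not virtually cyclic. Let $R$ be the largest
finite subgroup of $G$ normalized by $H$. Again $R$ is a $p$-group. By
Proposition~\ref{local}, the group $C_G(R)H$ has a Sylow $p$-subgroup.
So there are $c\in C_G(R)$ and $h\in H$ such that $\gen{A,B^{ch}}$ is a
$p$-group. It will suffice to force $c$ into the image of $H$.

By Lemma~\ref{free}, there is an almost malnormal quasiconvex subgroup
$E=R\times F$, where $F$ is free on elements $w_1\in cH$ and
$w_2,w_3\in H$. Let $N_m$ be the kernel of the retraction
$$E\to R\times\gen{w_2,w_3},\qquad w_1\mapsto w_2^mw_3w_2^{-m}.$$
Then $N_m\leq F$ is torsion-free. A fixed non-trivial reduced word in
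the $w_i$ has non-trivial image once $m$ is large, so $N_m$ avoids
$\Omega$ for large $m$. Mark $E/N_m$ by pulling back along its
projection to $R$. Since each $p$-subgroup of $E$ lies in $R$,
Proposition~\ref{fill} applies. In $G'$ the image of $w_1$ lies in the
image of $H$, and hence so does the image of~$c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the main theorem of~\cite{ls}, $\calf$ is realised by a finitely
generated virtually free group $G_0$ in which every finite subgroup is
conjugate into $S$. This group is admissible. Using
Proposition~\ref{pair}, construct admissible groups and $S$-maps
$$G_0\to G_1\to G_2\to\cdots.$$
Each $G_i$ has only countably many pairs of $p$-subgroups. So by a
diagonal enumeration we may arrange that every pair in every $G_i$
becomes good at some later stage. Let $G_\infty$ be the direct limit.

The group $S$ embeds in $G_\infty$. Any finite subgroup of $G_\infty$ is
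finitely presented, so it is the isomorphic image of a subgroup of some
$G_i$. It follows that $S$ is Sylow in $G_\infty$ and that every pair of
$p$-subgroups of $G_\infty$ is good. If $p$ is odd, it also follows that
every finite subgroup is a $p$-group. Any conjugation map between
subgroups of $S$ already occurs in some $G_i$, so
$\calf_S(G_\infty)=\calf$.

Let $H$ be any subgroup of $G_\infty$. Its $p$-subgroups have order at
most $|S|$, so we may choose one, $A$, of largest order. If $B$ is any
other, then $\gen{A,B^h}$ is a $p$-subgroup of $H$ for some $h\in H$,
and so $B^h\leq A$. Thus $G_\infty$ is hereditarily Sylow.

Let $G$ be generated by $S$ together with one element of $G_\infty$
inducing each morphism of $\calf$. Then $G$ is finitely generated and
hereditarily Sylow, and it realises $\calf$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{charac}]
Part (a) combines Theorem~\ref{main} with Proposition~\ref{local}. For
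(b), finite groups have all the stated properties. Conversely, let $G$
be a hereditarily Sylow group realising $\calf$. Then $\calf$ is
saturated by (a). If $G$ is residually finite, Theorem~\ref{resfin}
applies. If $G$ is linear, pass to a finitely generated subgroup that
realises $\calf$, as above. This subgroup is residually finite by
Mal'cev's theorem.
\end{proof}

\section{Appendix: hyperbolic groups}

\subsection{Elementary subgroups}

For the basic theory we refer to~\cite{bh}. Let $G$ be a hyperbolic
group. A subdivided Rips complex is a finite-dimensional contractible
$G$-CW-complex with finite stabilizers. A subgroup $E$ is \emph{almost
malnormal} if $E\cap E^g$ is finite for each $g\notin E$. An element $a$
of infinite order lies in a unique maximal virtually cyclic subgroup
$E(a)$, which is quasiconvex and almost malnormal. Two elements of
infinite order are \emph{commensurable} if they have conjugate
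non-trivial powers.

\begin{theorem}[{Ol'shanskii \cite[Proposition~1 and
Lemma~3.8]{olsh}}]\label{special}
Suppose that $H\leq G$ is not virtually cyclic. There is a largest
finite subgroup $R$ of $G$ normalized by $H$. Moreover, $H$ contains
infinitely many pairwise non-commensurable elements $a$ of infinite
order with $E(a)=R\times\gen{a}$.
\end{theorem}

\subsection{Dehn filling}

A hyperbolic group is hyperbolic relative to any almost malnormal
quasiconvex subgroup~\cite[Theorem~7.11]{bow}. So the filling theorem of
Osin~\cite{osin} (see also Groves and Manning~\cite{gm}) gives part (a)
below, and Sun's theorem~\cite[Theorem~5.1]{sun} gives part (b).

\begin{theorem}\label{dehn}
Let $E$ be an almost malnormal quasiconvex subgroup of $G$. There is a
finite set $\Omega\subseteq E-\{1\}$ such that the following hold for
each normal subgroup $N$ of $E$ that avoids $\Omega$. Here $K$ denotes
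the normal closure of $N$ in $G$.
\begin{enumerate}
\item[(a)] $E/N$ embeds in $G/K$, and $G/K$ is hyperbolic if $E/N$ is.
\item[(b)] $K$ is the free product of the groups $tNt^{-1}$, where $t$
runs over a suitable left transversal for $EK$ in $G$.
\end{enumerate}
\end{theorem}

\subsection{Free subgroups}

Almost malnormal subgroups like the one below are constructed
in~\cite{dgo}. We give a proof, because we need one generator to lie in
a prescribed coset.

\begin{lemma}\label{free}
Let $H$ and $R$ be as in Theorem~\ref{special}, and let $c\in C_G(R)$.
There are elements $w_1\in cH$ and $w_2,w_3\in H$ that freely generate a
subgroup $F\leq C_G(R)$ for which $R\times F$ is quasiconvex and almost
malnormal.
\end{lemma}

\begin{proof}
Take non-commensurable $a,b\in H$ as in Theorem~\ref{special}, so that
$E(a)\cap E(b)=R$. Call the left cosets of $E(a)$ and of $E(b)$
\emph{axes}. The stabilizers of distinct axes have finite intersection.
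So for each $r$ there is a bound on the diameter of the intersection of
the $r$-neighbourhoods of any two distinct axes.

Put $s_1=c$, and choose powers $s_2,s_3$ of $b$ so that the three cosets
$s_iE(a)$ are distinct. The three cosets $E(b)a^i$, for $i=1,2,3$, are
also distinct. For a large integer $n$, define
$$w_i=s_i\,a^{in}\,b^n\,a^i\qquad(i=1,2,3).$$
These elements centralize $R$ and lie in the required cosets. Below,
`bounded' means bounded independently of $n$ and of the words
considered.

Fix words representing $a$, $b$ and the $s_i$. A reduced word in the
$w_i$ then labels a path in the Cayley graph. This path consists of
\emph{syllables}, labelled $a^{\pm in}$ or $b^{\pm n}$, joined by paths
of bounded length. Each syllable is a uniform quasigeodesic running
along an axis. Consecutive syllables have distinct axes: this is clear
when one is a power of $a$ and the other a power of $b$, and in
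$w_i^{-1}w_j$ and $w_iw_j^{-1}$ it follows from the choice of cosets. So
the Gromov products at the junctions are bounded. By the local-to-global
principle~\cite[Lemma~4.2]{min}, for large $n$ all these paths are
quasigeodesics, with constants independent of $n$. Hence the $w_i$
freely generate a quasiconvex subgroup $F$, and $E=R\times F$ is
quasiconvex.

Suppose that $E\cap gEg^{-1}$ is infinite. Then $f=gf'g^{-1}$ for some
non-trivial $f,f'\in F$. Changing $g$ within $FgF$, we may assume that
$f$ and $f'$ are cyclically reduced. Inverting both if necessary, we may
assume that some $w_i$ occurs in $f$ with positive exponent. Let $\ell$
be the bi-infinite path through $1$ labelled by the powers of $f$, and
let $\ell'$ be the one through $g$ labelled by the powers of $f'$. These
quasigeodesics have the same ordered pair of endpoints at infinity, so
they lie at bounded Hausdorff distance.

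Let $\sigma$ be a syllable of $\ell$, and consider the subpath of
$\ell'$ that runs alongside it. A syllable of $\ell'$ whose axis differs
from that of $\sigma$ contributes only a bounded length to this subpath.
Whole syllables are long, and consecutive ones have distinct axes. So
all but a bounded amount of the subpath lies in a single syllable
$\sigma'$, which has the same axis as $\sigma$. The same argument with
the two paths exchanged shows that corresponding endpoints of $\sigma$
and $\sigma'$ are a bounded distance apart. Since
$E(a)=R\times\gen{a}$ and $E(b)=R\times\gen{b}$, the exponents of
$\sigma$ and $\sigma'$ differ by a bounded amount. Both are multiples of
$n$, so for large $n$ they are equal. Also, consecutive syllables of
$\ell$ correspond to consecutive syllables of $\ell'$.

Apply this to the two syllables of a letter $w_i$ in $\ell$, starting at
a vertex $u\in F$. The syllable of $\ell'$ corresponding to the first of
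them has label $a^{in}$. So it belongs to a letter $w_i$, starting at a
vertex $gu'$ with $u'\in F$, and the next syllable belongs to the same
letter. Putting $v=s_ia^{in}$ and comparing axes gives
$$uvE(a)=gu'vE(a),\qquad uvE(b)=gu'vE(b).$$
Hence $u^{-1}gu'\in vRv^{-1}=R$, and so $g\in E$.
\end{proof}

\end{document}
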